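\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Pinning barriers and Hopf rigidity]{Pinning barriers and Hopf rigidity for a periodic semilinear elliptic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 35J61, 37J51; Secondary: 35B27, 35B65}
\keywords{Minimal foliation, Aubry--Mather theory, Hopf rigidity, Peierls--Nabarro barrier, Sobolev gradient}

\begin{document}

\begin{abstract}
Let $V(x,u)$ be periodic in $x\in\R^d$ and $u\in\R$. Bialy and MacKay asked whether $V$ must be independent of $u$ when the equation $\Delta u=V_u(x,u)$ has a foliation by minimal solutions of every slope. We answer this affirmatively, in every dimension, for two classes of potentials.

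The first class consists of the finite sums $\sum f_j(x)W_j(u)$, of any size, with $f_j$ smooth and $W_j$ analytic, for which $V_u$ vanishes on a set of positive measure. It includes periodic arrays of localized impurities. The result follows from a regularity theorem: for such a sum, the pinning barriers at slopes of bounded denominator decay exponentially if and only if $V_u$ is real analytic. The second class consists of all small potentials.

We also show that for any $V$ that is analytic in $u$, with $V_u\not\equiv0$, the multiples $\lambda V$ can have all these foliations only for isolated values of $\lambda$. The question for a general large potential is not settled here.
\end{abstract}

\maketitle

%====================================================================
\section{Introduction}

This paper concerns a rigidity problem for the equation
\begin{equation}\label{eqn:ell}
\Delta u=V_u(x,u),\qquad x\in\R^d,
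\end{equation}
where $V\in C^\infty(\T^d\times\T)$ is real valued and $\T=\R/\Z$. Its solutions are the critical points of $\int\frac12|\nabla u|^2+V(x,u)\,dx$. Moser \cite{Moser86} and Bangert \cite{Bangert89} showed that for each slope $\alpha\in\R^d$ there are minimal solutions at bounded distance from $\alpha\cdot x$ whose graphs form a lamination of $\T^{d+1}$. If $V_u\equiv0$, all of these laminations are foliations. For small $V$ the foliation of a given Diophantine slope persists \cite{Moser88}, while for suitable $V$ there are gaps \cite{Bangert87}.

Bialy and MacKay \cite[Section 5]{BM} asked whether the presence of a foliation at every slope forces $V_u\equiv0$. For $d=1$ this follows from the method of E.~Hopf \cite{Hopf}; see \cite{BP}. In higher dimensions Bialy has recently listed it again as an open problem \cite[Question 4]{Open}.

Two known results show that the answer is not obvious. First, for $d\geq3$ there are non-trivial potentials, compactly supported in $x$, for which every solution of (\ref{eqn:ell}) is minimal \cite{BM}. Second, the corresponding question of Bangert \cite{BangertICM} for minimal hypersurfaces in Riemannian tori has a negative answer in dimension at least three. This was found by Marques, Neves and Sun \cite{MNS} and by Nguyen \cite{Nguyen}.

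We prove rigidity, for all $d$, in two situations. The first needs no smallness. It concerns potentials built from finitely many analytic profiles in $u$, such as $f(x)\cos2\pi u$. We show that the foliations force such a potential to be analytic in $x$ as well, up to a term independent of $u$. This is a nonlinear, multidimensional analogue of Trubowitz's theorem \cite{Trubowitz} that a Hill potential is analytic exactly when its spectral gaps decay exponentially. The second situation is that of an arbitrary small potential. Thus the Riemannian examples, which occur arbitrarily close to flat metrics, have no counterpart for (\ref{eqn:ell}).

The rest of this introduction fixes the setting, and the theorems are stated in Section \ref{sec:main}. Section \ref{sec:prelim} contains the consequences of the comparison principle that we need. Large slopes are analyzed in Section \ref{sec:eu}, and the regularity theorem is proved in Section \ref{sec:proof}. Section \ref{sec:small} treats small potentials, and Section \ref{sec:app} treats the families $\lambda V$.

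%--------------------------------------------------------------------
\subsection{Rational slopes and the pinning barrier}

For $\alpha\in\Q^d$ let $q=q(\alpha)$ be the least positive integer with $q\alpha\in\Z^d$. Put $\T_q^d=\R^d/q\Z^d$, and write $\av{\cdot}$ for the average over $\T_q^d$. We look for solutions $u=\alpha\cdot x+v$ with $v$ defined on $\T_q^d$, so that (\ref{eqn:ell}) becomes
\begin{equation}\label{eqn:per}
\Delta v=V_u(x,\alpha\cdot x+v).
\end{equation}

\begin{defn}
The potential $V$ is \emph{foliated at} $\alpha\in\Q^d$ if $\T^d_q\times\R$ is a disjoint union of graphs of solutions of (\ref{eqn:per}). It is \emph{totally foliated} if it is foliated at every $\alpha\in\Q^d$.
\end{defn}

We thus ask that the leaves of rational slope be compact, as in Bangert's problem, and we assume nothing about irrational slopes. Some such condition is needed for the question to be meaningful, even when $d=1$. Indeed, for $V=1-\cos2\pi u$ the translates of a one-dimensional solution form a foliation for each $\alpha\neq0$. For $\alpha=0$ the integer constants and the kinks joining them form a foliation with non-compact leaves.

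For $v\in H^1(\T_q^d)$ and $\theta\in\R$ let
\[
S_\alpha(v)=\Big\langle\tfrac12|\nabla v|^2+V(x,\alpha\cdot x+v)\Big\rangle,
\qquad
E_\alpha(\theta)=\min\{S_\alpha(v):\av v=\theta\}.
\]
The minimum is attained by the direct method. Each minimizer is smooth and solves
\begin{equation}\label{eqn:con}
-\Delta v+V_u(x,\alpha\cdot x+v)=g,\qquad \av v=\theta,
\end{equation}
where the constant $g$ equals $\av{V_u(x,\alpha\cdot x+v)}$. Every solution of (\ref{eqn:con}) satisfies $|\Delta v|\leq2\|V_u\|_\infty$. Hence $v-\theta$ is bounded in $C^1$ by a constant depending only on $d$, $q$ and $\|V_u\|_\infty$.

The function $E_\alpha$ is Lipschitz and $1$-periodic. We call its oscillation
\[
B(\alpha)=\max E_\alpha-\min E_\alpha
\]
the \emph{pinning barrier}. It is a version of the Peierls--Nabarro barrier. The Fourier coefficients of $E_\alpha$ satisfy
\begin{equation}\label{eqn:EB}
|\widehat E_\alpha(m)|\leq B(\alpha),\qquad m\neq0.
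\end{equation}

%--------------------------------------------------------------------
\subsection{Weighted algebras}\label{sec:space}

We expand functions on $\T^d\times\T$ as $G(x,\theta)=\sum\widehat G(k,m)e^{2\pi i(k\cdot x+m\theta)}$. By a \emph{weight} we mean a function
\begin{equation}\label{eqn:weight}
\omega(k)=(1+|k|)^{d+1}\exp\big(\tau\min(|k|,T)\big),\qquad \tau\geq0,\quad 0\leq T\leq\infty .
\end{equation}
For functions $f$ on $\T^d$, $W$ on $\T$ and $G$ on $\T^d\times\T$ we set
\[
|f|_\omega=\sup_k\omega(k)|\widehat f(k)|,\qquad
|W|_1=\sum_m|\widehat W(m)|,\qquad
\|G\|_\omega=\sum_m\sup_k\omega(k)|\widehat G(k,m)|.
\]
Then $\|f(x)W(\theta)\|_\omega=|f|_\omega|W|_1$. The exponential factor in (\ref{eqn:weight}) is submultiplicative, and $1+|k|\leq2\max(1+|l|,1+|k-l|)$. Therefore
\[
\sum_l\frac{\omega(k)}{\omega(l)\omega(k-l)}\leq\kappa:=2^{d+2}\sum_l(1+|l|)^{-d-1}.
\]
It follows that the functions with $\|G\|_\omega<\infty$ form a Banach space of absolutely convergent Fourier series, with
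\begin{equation}\label{eqn:alg}
\|GH\|_\omega\leq\kappa\|G\|_\omega\|H\|_\omega,\qquad \|G\|_\infty\leq\kappa\|G\|_\omega .
\end{equation}
The constant $\kappa$ does not depend on $\tau$ or $T$. A bounded Fourier multiplier acts on this space with norm at most its supremum.

%--------------------------------------------------------------------
\subsection{The Sobolev gradient in hull variables}\label{sec:grad}

Fix $\alpha\in\Q^d$. We call the mode $(k,m)$ \emph{resonant} if $k+m\alpha=0$. Let $\Pi$ be the projection onto the resonant modes. Let $R$ be the multiplier that equals $(2\pi|k+m\alpha|)^{-1}$ on non-resonant modes and $0$ on resonant ones. Since $k+m\alpha\in q^{-1}\Z^d$, the norm of $R$ is at most $q$. With $D=\nabla_x+\alpha\partial_\theta$ we have $-(D\cdot D)R^2=I-\Pi$.

Consider the energy $\int\frac12|D\chi|^2+V(x,\theta+\chi)\,dx\,d\theta$ on functions with $\Pi\chi=0$. We take its gradient with respect to the inner product $\int D\chi\cdot D\chi'$, which is a Sobolev gradient in the sense of \cite{Neuberger}. In the variable $\psi$ defined by $\chi=R\psi$, $\Pi\psi=0$, this gradient vanishes when
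\begin{equation}\label{eqn:hull}
\psi+RG=0,\qquad\text{where}\quad G(x,\theta)=V_u\big(x,\theta+R\psi(x,\theta)\big).
\end{equation}

Suppose that $\psi$ is a real solution of (\ref{eqn:hull}) and that $\|G\|_\omega<\infty$. Then $\chi=R\psi$ has no resonant modes, and $(D\cdot D)\chi=G-\Pi G$. Hence, for each $\theta$, the function $v_\theta(x)=\theta+\chi(x,\theta+\alpha\cdot x)$ has mean $\theta$ and solves (\ref{eqn:con}), with the constant
\begin{equation}\label{eqn:g}
g(\theta)=\sum_{m\in q\Z}\widehat G(-m\alpha,m)\,e^{2\pi im\theta}.
\end{equation}
The equation holds first in the sense of distributions, and then classically by elliptic regularity.

%====================================================================
\section{Main results}\label{sec:main}

We say that $V$ has \emph{finite rank} if
\begin{equation}\label{eqn:rank}
V(x,u)=V_0(x)+\sum_{j=1}^Jf_j(x)W_j(u),
\end{equation}
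where all the functions are real valued, $V_0$ and the $f_j$ are smooth on $\T^d$, and the $W_j$ are real analytic on $\T$. Every smooth potential that is a trigonometric polynomial in $u$ has this form. By changing $V_0$ and the $f_j$, we may and do assume that the $W_j$ have mean zero and are linearly independent. There is then an integer $M\geq1$ such that the matrix
\begin{equation}\label{eqn:M}
\big(\widehat W_j(m)\big)_{1\leq|m|\leq M,\ 1\leq j\leq J}
\end{equation}
has rank $J$. For a trigonometric polynomial in $u$ we can take $M$ to be its degree.

\begin{thm}\label{thm:1}
Let $d\geq1$, let $V$ have finite rank, and let $M$ be as above. The following are equivalent.
\begin{enumerate}
\item[(i)] $V_u$ is real analytic on $\T^d\times\T$.
\item[(ii)] There are $C,c>0$ such that $B(\alpha)\leq Ce^{-c|\alpha|}$ for all $\alpha\in\Q^d$ with $q(\alpha)\leq M$.
\end{enumerate}
\end{thm}

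\begin{cor}\label{cor:1}
Let $V$ have finite rank. If $V_u$ is not real analytic, then there are infinitely many $\alpha$ with $q(\alpha)\leq M$ at which $V$ is not foliated. In particular, if $V$ is totally foliated and $V_u$ vanishes on a set of positive measure, or to infinite order at one point, then $V_u\equiv0$.
\end{cor}

For example, let $V=f(x)\cos2\pi u$, where $f\not\equiv0$ vanishes on an open set. Then gaps occur at infinitely many integer slopes, whatever the size of $f$. By contrast, for $d\geq3$ a single sufficiently weak impurity of this kind leaves all solutions minimal \cite{BM}.

For small potentials no structural assumption is needed.

\begin{thm}\label{thm:2}
Let $d\geq1$ and $r=(3d+9)/2$. There is $\varepsilon=\varepsilon(d)>0$ such that every smooth $V$ with $\|V_u\|_{H^r(\T^{d+1})}\leq\varepsilon$ satisfies
\[
\sup_{\alpha\in\Q^d}B(\alpha)\geq\|V_u\|_\infty^2 .
\]
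In particular, if such a $V$ is totally foliated, then $V_u\equiv0$.
\end{thm}

\begin{rem}
These results do not answer the question of Bialy and MacKay in full. They leave out large potentials for which $V_u$ is real analytic, and large potentials that do not have finite rank. When $V$ is analytic in $u$ we prove a weaker statement, Theorem \ref{thm:3}: the multiples $\lambda V$ can be totally foliated only for isolated values of $\lambda$.
\end{rem}

The proofs rest on one relation. The coefficient $\widehat V(k,m)$ is resonant at the slope $\alpha=-k/m$, and it agrees with $\widehat E_\alpha(m)$ up to a quadratic error. A foliation at $\alpha$ makes $E_\alpha$ constant, so that $\widehat V(k,m)$ is bounded by this error.

For Theorem \ref{thm:1} the error must be small although $V$ is not. We use the fact that, for large $|\alpha|$, the Sobolev gradient in (\ref{eqn:hull}) is close to the identity near $\psi=0$. The error is then quadratic in $|\alpha|^{-1}$ and in the tail of the Fourier series of the $f_j$, uniformly in the weight. A continuity argument in $\tau$ turns polynomial decay of this tail into exponential decay. The use of a Lyapunov--Schmidt reduction in weighted sequence spaces, with modified weights, comes from the work on Hill's equation in \cite{KM,DM,Poschel}.

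For Theorem \ref{thm:2} a crude bound on the error, which grows with $q$, is combined with interpolation. Arguments of this type were used for billiards in \cite{ADK} and for the stable norm in \cite{MNS}.

%====================================================================
\section{Preliminaries}\label{sec:prelim}

\subsection{Comparison and foliations}

We use two standard facts; see \cite{Moser86}. First, if $v\leq w$ solve (\ref{eqn:per}) and agree at one point, then $v=w$. This is the strong maximum principle for the linear equation satisfied by $w-v$. Second, any two minimizers $v,w$ of $S_\alpha$ on $H^1(\T_q^d)$ are ordered. Indeed,
\[
S_\alpha(\max(v,w))+S_\alpha(\min(v,w))=S_\alpha(v)+S_\alpha(w),
\]
so $\max(v,w)$ is also a minimizer, and the first fact applies to it.

\begin{prop}\label{prop:fol}
The potential $V$ is foliated at $\alpha$ if and only if $B(\alpha)=0$. In that case $S_\alpha$ has exactly one minimizer $v_\theta$ of each mean $\theta$, and $\theta\mapsto v_\theta$ is continuous in the uniform norm.
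\end{prop}

\begin{proof}
Solutions of (\ref{eqn:per}) have a common Lipschitz constant. Hence, for solutions $v\leq w$,
\begin{equation}\label{eqn:cont}
\|w-v\|_\infty\to0\quad\text{uniformly as}\quad\av w-\av v\to0 .
\end{equation}

Suppose that $B(\alpha)=0$. Then every constrained minimizer is a global minimizer, and so solves (\ref{eqn:per}). Since minimizers are ordered, there is exactly one, $v_\theta$, of each mean $\theta$, and $v_\theta<v_{\theta'}$ for $\theta<\theta'$. The family is continuous by (\ref{eqn:cont}), and $v_\theta-\theta$ is bounded. The graphs therefore cover $\T_q^d\times\R$.

Conversely, suppose that $V$ is foliated at $\alpha$. The leaves are disjoint, hence ordered. Let $v^s$ be the leaf with $v^s(0)=s$. For each $x$ the map $s\mapsto v^s(x)$ is an increasing bijection of $\R$, so it is continuous. As $v^s-s$ is bounded, $s\mapsto\av{v^s}$ is also an increasing homeomorphism of $\R$. We may thus label the leaves by their means.

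Let $\theta<\theta'$ and $w=v_{\theta'}-v_\theta>0$. Subtracting the equations and testing with $w$ gives $\av{|\nabla w|^2}\leq\|V_{uu}\|_\infty\av{w^2}$. Since $v_\theta$ is a critical point of $S_\alpha$,
\[
|S_\alpha(v_{\theta'})-S_\alpha(v_\theta)|\leq\|V_{uu}\|_\infty\av{w^2}\leq\|V_{uu}\|_\infty\|w\|_\infty(\theta'-\theta).
\]
By (\ref{eqn:cont}), the function $\theta\mapsto S_\alpha(v_\theta)$ has derivative zero, so it is constant. A global minimizer of $S_\alpha$ touches the lowest leaf that lies above it, and hence is a leaf. So all leaves are global minimizers, and $E_\alpha$ is constant.
\end{proof}

\subsection{A bound for the resonant coefficients}

\begin{lem}\label{lem:crude}
Let $(k,m)\in\Z^d\times\Z$ with $m\neq0$, and let $\alpha=-k/m$. Then
\[
|\widehat V(k,m)|\leq B(\alpha)+\frac{m^2}{8\pi^2}\|V_u\|_\infty^2 .
\]
\end{lem}

\begin{proof}
The $m$-th Fourier coefficient of $\overline V(\theta)=\av{V(x,\alpha\cdot x+\theta)}$ is $\widehat V(k,m)$. Testing with the constant $\theta$ gives $E_\alpha\leq\overline V$. If $\av w=0$, then $\av{|w|}\leq\frac q{2\pi}\av{|\nabla w|^2}^{1/2}$ by Poincar\'e's inequality, and so
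\[
S_\alpha(\theta+w)\geq\overline V(\theta)+\tfrac12\av{|\nabla w|^2}-\|V_u\|_\infty\av{|w|}
\geq\overline V(\theta)-\frac{q^2}{8\pi^2}\|V_u\|^2_\infty .
\]
Thus $0\leq\overline V-E_\alpha\leq q^2\|V_u\|_\infty^2/8\pi^2$. We conclude by (\ref{eqn:EB}) and $q\leq|m|$.
\end{proof}

%====================================================================
\section{Existence and uniqueness at large slopes}\label{sec:eu}

We first show that (\ref{eqn:con}) has only one solution when the slope is large. We then construct that solution from (\ref{eqn:hull}), with estimates that are uniform in the weight.

\begin{lem}\label{lem:unique}
For every smooth $V$ and every $Q\geq1$ there is $L=L(V,Q)\geq1$ with the following property. If $q(\alpha)\leq Q$ and $|\alpha|\geq L$, then for each $\theta$ there is exactly one pair $(v,g)$ solving (\ref{eqn:con}).
\end{lem}

\begin{proof}
A constrained minimizer gives one solution. If uniqueness fails for arbitrarily large slopes, there are $\alpha_n$ with a fixed denominator $q$ and $|\alpha_n|\to\infty$, and solutions $v_n\neq v_n'$ with a common mean $\theta_n\in[0,1)$. Along a subsequence, $v_n\to v$ and $v_n'\to v'$ uniformly.

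Let $w_n$ be a multiple of $v_n-v_n'$ with $\av{w_n^2}=1$. Subtract the two equations and test with $w_n$. The constants drop out because $\av{w_n}=0$, and we get
\begin{equation}\label{eqn:diff}
\av{|\nabla w_n|^2}=-\av{c_nw_n^2},\qquad
c_n(x)=\int_0^1V_{uu}\big(x,\alpha_n\cdot x+sv_n+(1-s)v_n'\big)\,ds .
\end{equation}
So $w_n$ is bounded in $H^1$, and we may assume that $w_n^2$ converges in $L^1$. Moreover $c_n(x)-c(x,\alpha_n\cdot x)\to0$ uniformly, where
\[
c(x,y)=\int_0^1V_{uu}\big(x,y+sv(x)+(1-s)v'(x)\big)\,ds .
\]
The function $c$ is continuous, and periodic with mean zero in $y$. It is therefore a uniform limit of finite sums $\sum_{m\neq0}b_m(x)e^{2\pi imy}$ with continuous $b_m$. By the Riemann--Lebesgue lemma, $c_n\to0$ weakly-$*$ in $L^\infty$. Now (\ref{eqn:diff}) gives $\av{|\nabla w_n|^2}\to0$. This contradicts Poincar\'e's inequality $\av{|\nabla w_n|^2}\geq4\pi^2/q^2$.
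\end{proof}

\begin{prop}\label{prop:hull}
Fix real analytic $W_1,\dots,W_J$ of mean zero, and numbers $A,Q\geq1$. There are $C_*,\delta_*>0$, depending only on these data and on $d$, with the following property. Let $\omega$ be any weight, and let $V$ be given by (\ref{eqn:rank}) with $|f_j|_\omega\leq A$ for all $j$. Let $q(\alpha)\leq Q$ and $|\alpha|\geq1$, and suppose that
\begin{equation}\label{eqn:delta}
\delta:=\frac1{|\alpha|}+\max_j\sup_{|k|>|\alpha|/2}\omega(k)|\widehat f_j(k)|\leq\delta_* .
\end{equation}
Then (\ref{eqn:hull}) has a real solution $\psi$ with $\|G\|_\omega<\infty$ and
\[
\|\Pi(G-V_u)\|_\omega\leq C_*\delta^2 .
\]
\end{prop}

\begin{proof}
We write $\|\cdot\|$ for $\|\cdot\|_\omega$ and for the associated operator norm. The letter $C$ denotes constants that depend only on $d$, $A$, $Q$ and the $W_j$. We identify a function with the operator of multiplication by it.

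\emph{The linear terms.} Put $F=V_u$ and $H=V_{uu}$. Split $F=F'+F''$ and $H=H'+H''$, where $F'$ and $H'$ contain the modes with $|k|\leq|\alpha|/2$. By hypothesis,
\[
\|F'\|+\|H'\|\leq C,\qquad \|F''\|+\|H''\|\leq C\delta .
\]
Every mode of $F'$ or $H'$ has $m\neq0$, and hence
\begin{equation}\label{eqn:far}
|k+m\alpha|\geq|\alpha|/2 .
\end{equation}
Let $P$ be the projection onto the modes with $|k+m\alpha|<|\alpha|/4$. By (\ref{eqn:far}) we have $PF'=0$ and $PH'P=0$. Also $P$ commutes with $R$, $\Pi=\Pi P$, and $\|R(I-P)\|\leq1/|\alpha|\leq\delta$. Therefore
\begin{gather*}
RF'=R(I-P)F',\qquad \Pi H'R=\Pi H'(I-P)R,\\
RH'R=R(I-P)H'R+RPH'(I-P)R,
\end{gather*}
and each of these has norm at most $C\delta$. The same bound holds with $F''$ and $H''$ in place of $F'$ and $H'$, by (\ref{eqn:alg}) and $\|R\|\leq Q$. We obtain
\begin{equation}\label{eqn:lin}
\|RF\|+\|RHR\|+\|\Pi HR\|\leq C_1\delta ,
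\end{equation}
where $C_1$ has the same dependence as $C$.

\emph{The nonlinear term.} The Fourier coefficients of $W_j$ decay exponentially, so there is $\rho>0$ with $|W_j^{(l+1)}|_1\leq C\,l!\,\rho^{-l}$ for all $l\geq0$. Let $\chi$ be real with $\|\chi\|\leq\rho/2\kappa$. Then $\|\chi\|_\infty\leq\rho/2$, and Taylor's formula gives
\[
N(\chi):=V_u(x,\theta+\chi)-F-H\chi=\sum_{l\geq2}\sum_jf_j(x)W_j^{(l+1)}(\theta)\frac{\chi^l}{l!} .
\]
By (\ref{eqn:alg}) this series converges in norm, $N(0)=0$, and
\begin{equation}\label{eqn:non}
\|N(\chi)-N(\chi')\|\leq Cs\|\chi-\chi'\|\qquad\text{if }\|\chi\|,\|\chi'\|\leq s\leq\rho/2\kappa .
\end{equation}

\emph{The fixed point.} Equation (\ref{eqn:hull}) says that $\psi$ is a fixed point of the descent step
\[
\Psi(\psi)=-RF-RHR\psi-RN(R\psi).
\]
This map preserves real functions. Consider it on the closed ball of real $\psi$ with $\|\psi\|\leq2C_1\delta$. If $\delta_*$ is small, then (\ref{eqn:lin}) and (\ref{eqn:non}) show that its Lipschitz constant there is at most $C\delta\leq\frac12$. Since $\|\Psi(0)\|\leq C_1\delta$, it maps the ball into itself and has a fixed point $\psi$. Finally $G=F+HR\psi+N(R\psi)$, so
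\[
\|\Pi(G-F)\|\leq\|\Pi HR\|\,\|\psi\|+\|N(R\psi)\|\leq C\delta^2 .\qedhere
\]
\end{proof}

\begin{cor}\label{cor:E}
Under the hypotheses of Proposition \ref{prop:hull}, assume also that $|\alpha|\geq L(V,Q)$. Then $\widehat E_\alpha(m)=0$ for $m\notin q\Z$, and
\begin{equation}\label{eqn:key}
\sum_{m\in q\Z\setminus\{0\}}\omega(m\alpha)\,\big|\widehat E_\alpha(m)-\widehat V(-m\alpha,m)\big|\leq C_*\delta^2 .
\end{equation}
\end{cor}

\begin{proof}
By Section \ref{sec:grad}, the solution $\psi$ gives solutions $v_\theta$ of (\ref{eqn:con}), whose constants form the continuous function $g(\theta)$ of (\ref{eqn:g}). By Lemma \ref{lem:unique}, $v_\theta$ is the constrained minimizer. Testing with $v_\theta+t$ gives
\[
E_\alpha(\theta+t)\leq E_\alpha(\theta)+tg(\theta)+\tfrac12\|V_{uu}\|_\infty t^2
\]
for all $\theta$ and $t$. Applying this also with $(\theta+t,-t)$ in place of $(\theta,t)$, we see that $E_\alpha$ is of class $C^1$ and $E_\alpha'=g$. Hence $2\pi im\widehat E_\alpha(m)$ equals $\widehat G(-m\alpha,m)$ for $m\in q\Z$, and vanishes otherwise. The coefficient of $V_u$ at $(-m\alpha,m)$ is $2\pi im\widehat V(-m\alpha,m)$. Since $2\pi|m|\geq1$, the sum in (\ref{eqn:key}) is at most $\|\Pi(G-V_u)\|_\omega$.
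\end{proof}

%====================================================================
\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}

We may assume $J\geq1$. For $m\neq0$ we have $\widehat V(k,m)=\sum_j\widehat W_j(m)\widehat f_j(k)$. Since the matrix (\ref{eqn:M}) has rank $J$, there is a constant $C_W$ such that
\begin{equation}\label{eqn:inv}
\max_j|\widehat f_j(k)|\leq C_W\max_{1\leq|m|\leq M}|\widehat V(k,m)|\qquad\text{for all }k\in\Z^d .
\end{equation}
In particular, (i) holds if and only if all the $\widehat f_j$ decay exponentially.

\subsection{Analyticity implies decay of the barriers}

Assume (i). Take $T=\infty$ in (\ref{eqn:weight}), with $\tau>0$ so small that $\omega(k)\widehat f_j(k)\to0$ as $|k|\to\infty$ for every $j$. Let $A=1+\max_j|f_j|_\omega$ and $Q=M$. Then Corollary \ref{cor:E} applies to all sufficiently large $\alpha$ with $q(\alpha)\leq M$. Since $\omega(m\alpha)\geq e^{\tau|\alpha|}$ for $m\neq0$, it gives
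\[
B(\alpha)\leq2\sum_{m\neq0}|\widehat E_\alpha(m)|\leq2e^{-\tau|\alpha|}\big(\|V_u\|_\omega+C_*\delta_*^2\big).
\]
Only finitely many $\alpha$ with $q(\alpha)\leq M$ remain, so (ii) follows.

\subsection{Decay of the barriers implies analyticity}

Assume (ii), with exponent $c$. Put
\[
\omega_0(k)=(1+|k|)^{d+1},\qquad A=1+2\max_j|f_j|_{\omega_0},\qquad Q=M,
\]
and let $C_*,\delta_*$ be given by Proposition \ref{prop:hull}. Choose $\eta\in(0,1]$ with
\[
2\eta\leq\delta_*,\qquad 16\,C_WC_*\eta\leq1 .
\]
Then choose $K$ so large that
\begin{enumerate}
\item[(a)] $K/M\geq\max\big(1/\eta,\,L(V,M)\big)$;
\item[(b)] $\omega_0(k)|\widehat f_j(k)|\leq\eta/2$ for all $j$ and all $|k|>K/2M$;
\item[(c)] $C_W\,\omega_0(k)\,e^{c|k|/2M}B(-k/m)\leq\eta/4$ for all $|k|>K$ and $1\leq|m|\leq M$.
\end{enumerate}
Condition (b) can be met because the $f_j$ are smooth. Condition (c) can be met because $B(-k/m)\leq Ce^{-c|k|/M}$. Finally let
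\[
\tau_0=\min\Big(\frac{\log2}K,\ \frac c{2M}\Big).
\]

Fix $T<\infty$. For $\tau\in[0,\tau_0]$ let $\omega$ be the weight (\ref{eqn:weight}), and define
\[
a(\tau)=\max_j\sup_{|k|>K}\omega(k)|\widehat f_j(k)| .
\]
By (b), $a(0)\leq\eta/2$. For $\tau\leq\tau'$ we have $a(\tau)\leq a(\tau')\leq e^{(\tau'-\tau)T}a(\tau)$, so $a$ is finite and continuous.

\begin{lem}\label{lem:boot}
If $\tau\in[0,\tau_0]$ and $a(\tau)\leq\eta$, then $a(\tau)\leq\eta/2$.
\end{lem}

\begin{proof}
For $|k|\leq K$ we have $\omega(k)\leq2\omega_0(k)$. Together with (b) and $a(\tau)\leq\eta$, this gives
\[
|f_j|_\omega\leq A,\qquad\text{and}\qquad\omega(k)|\widehat f_j(k)|\leq\eta\quad\text{for }|k|>K/2M .
\]
Now let $|k|>K$ and $1\leq|m|\leq M$, and put $\alpha=-k/m$. Then $q(\alpha)$ divides $m$, and $|\alpha|>K/M$. By (a), we have $|\alpha|\geq L(V,M)$, and the number $\delta$ in (\ref{eqn:delta}) is at most $2\eta\leq\delta_*$. So Corollary \ref{cor:E} applies, and with (\ref{eqn:EB}) it yields
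\[
\omega(k)|\widehat V(k,m)|\leq4C_*\eta^2+\omega(k)B(-k/m).
\]
We insert this into (\ref{eqn:inv}) and use (c), noting that $\omega(k)\leq\omega_0(k)e^{c|k|/2M}$. The result is
\[
\omega(k)\max_j|\widehat f_j(k)|\leq4C_WC_*\eta^2+\frac\eta4\leq\frac\eta2 .\qedhere
\]
\end{proof}

By Lemma \ref{lem:boot} and continuity, $a(\tau_0)\leq\eta/2$. None of $\eta$, $K$ and $\tau_0$ depends on $T$. Letting $T\to\infty$ for each fixed $k$, we get $|\widehat f_j(k)|\leq e^{-\tau_0|k|}$ for all $|k|>K$. This proves (i) and completes the proof of Theorem \ref{thm:1}. \qed

\begin{proof}[Proof of Corollary \ref{cor:1}]
Suppose that $V$ is foliated at all but finitely many $\alpha$ with $q(\alpha)\leq M$. By Proposition \ref{prop:fol}, $B$ vanishes at these slopes. So (ii) holds, and $V_u$ is real analytic. A real analytic function on $\T^{d+1}$ that vanishes on a set of positive measure, or to infinite order at a point, is identically zero.
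\end{proof}

%====================================================================
\section{Small potentials}\label{sec:small}

The finite rank hypothesis allowed us to work with bounded denominators. For a general potential all denominators are needed, and the error in Lemma \ref{lem:crude} grows with them. Smallness in $H^r$ compensates for this growth.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $F=V_u$, $a=\|F\|_\infty$, $b=\|F\|_{H^r}$ and $B_*=\sup_\alpha B(\alpha)$. We may assume $a>0$. We have $\widehat F(k,0)=0$, and for $m\neq0$ Lemma \ref{lem:crude} gives
\[
|\widehat F(k,m)|=2\pi|m|\,|\widehat V(k,m)|\leq2\pi|m|^3(B_*+a^2).
\]
Let $N\geq1$. We use this bound on the $O(N^{d+1})$ modes with $|(k,m)|\leq N$, and the Cauchy--Schwarz inequality on the others. Since $r-\frac{d+1}2=d+4$, we obtain
\[
a\leq\sum_{k,m}|\widehat F(k,m)|\leq CN^{d+4}(B_*+a^2)+CN^{-(d+4)}b ,
\]
with $C=C(d)$. By the Sobolev embedding we may enlarge $C$ so that $a\leq Cb$. We can then take $N^{d+4}=2Cb/a\geq1$, which makes the last term equal to $a/2$. Hence
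\[
a^2\leq4C^2b\,(B_*+a^2).
\]
If $b\leq\varepsilon:=1/(8C^2)$, this gives $a^2\leq B_*$. The last assertion of the theorem follows from Proposition \ref{prop:fol}.
\end{proof}

%====================================================================
\section{Application to a varying coupling constant}\label{sec:app}

We say that $V$ is \emph{analytic in $u$} if, for some $\rho>0$, it extends to a continuous function on $\T^d\times\{|\operatorname{Im}u|<\rho\}$ that is holomorphic in $u$. This class contains all real analytic potentials and all potentials of finite rank. The next result, and the open and closed argument in its proof, are the analogue for (\ref{eqn:ell}) of a theorem of Arnaud, Massetti and Sorrentino \cite{AMS} on twist maps.

\begin{thm}\label{thm:3}
Let $V$ be analytic in $u$, with $V_u\not\equiv0$. Then the set of $\lambda\in\R$ for which $\lambda V$ is totally foliated has no accumulation point in $\R$.
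\end{thm}

\begin{proof}
Choose $(k,m)$ with $m\neq0$ and $\widehat V(k,m)\neq0$, and let $\alpha=-k/m$. Let $Z$ be the set of $\lambda$ for which $\lambda V$ is foliated at $\alpha$. The barrier depends continuously on $\lambda$, so $Z$ is closed by Proposition \ref{prop:fol}. For $\lambda\in Z$, Lemma \ref{lem:crude} gives
\[
|\lambda|\,|\widehat V(k,m)|\leq\frac{\lambda^2m^2}{8\pi^2}\|V_u\|_\infty^2 .
\]
Hence $0$ does not belong to the closed set $Z'$ of accumulation points of $Z$. We show that $Z'$ is open, which forces $Z'=\emptyset$.

Let $\lambda_0\in Z'$, and let $v_\theta$ be the minimizers for $\lambda_0V$ given by Proposition \ref{prop:fol}. The operator
\[
\mathcal L_\theta=-\Delta+\lambda_0V_{uu}(x,\alpha\cdot x+v_\theta)
\]
is non-negative on $\T_q^d$. So any $\varphi\neq0$ with $\av{\varphi\,\mathcal L_\theta\varphi}=0$ is a first eigenfunction and has a strict sign.

Fix $p>d$, and let $X$ be the space of functions of mean zero in $W^{2,p}(\T_q^d)$. The map
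\[
(\lambda,\theta,w,g)\longmapsto-\Delta w+\lambda V_u(x,\alpha\cdot x+\theta+w)-g
\]
is real analytic from $\R\times\T\times X\times\R$ to $L^p$. It vanishes on the continuous closed curve $\theta\mapsto(\lambda_0,\theta,v_\theta-\theta,0)$. Along this curve its derivative in $(w,g)$ is $(\varphi,\gamma)\mapsto\mathcal L_\theta\varphi-\gamma$, which is Fredholm of index zero. It is also injective: if $\mathcal L_\theta\varphi=\gamma$ and $\av\varphi=0$, then $\av{\varphi\,\mathcal L_\theta\varphi}=0$, so $\varphi=0$ and $\gamma=0$. The implicit function theorem and the compactness of $\T$ now give an open interval $I\ni\lambda_0$ and analytic maps $w(\lambda,\theta)$, $g(\lambda,\theta)$ on $I\times\T$. They describe all zeros of the map near the curve.

Take $\lambda_n\in Z\setminus\{\lambda_0\}$ with $\lambda_n\to\lambda_0$, and fix $\theta$. The minimizers of mean $\theta$ for $\lambda_nV$ solve (\ref{eqn:per}) for that potential, so they are precompact in $W^{2,p}$. Any limit is a minimizer of mean $\theta$ for $\lambda_0V$, and so equals $v_\theta$. For large $n$ these minimizers therefore coincide with $\theta+w(\lambda_n,\theta)$, and $g(\lambda_n,\theta)=0$. By analyticity, $g(\cdot,\theta)\equiv0$ on $I$.

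Thus $v(\lambda,\theta)=\theta+w(\lambda,\theta)$ solves (\ref{eqn:per}) for $\lambda V$, for all $\lambda\in I$ and $\theta\in\R$. The function $\partial_\theta v(\lambda_0,\theta)$ lies in the kernel of $\mathcal L_\theta$ and has mean one, so it is positive. By continuity and periodicity, $\partial_\theta v(\lambda,\theta)>0$ for all $\theta$ when $\lambda$ is near $\lambda_0$. Since $v(\lambda,\theta+1)=v(\lambda,\theta)+1$, the graphs of these solutions foliate $\T_q^d\times\R$. So a neighborhood of $\lambda_0$ lies in $Z$, and $Z'$ is open.
\end{proof}

\end{document}
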